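\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{Exact band tails of a hole on a N\'eel background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the band tails of a single hole moving on a N\'eel background
without spin fluctuations. M\"uller-Hartmann and Ventura concluded from an
extrapolation of skeleton-path numbers that the spectrum ends short of the
Nagaoka energy $Zt$, while other authors argued for tails extending to $Zt$.
We prove that the spectrum of the infinite system reaches $Zt$, on the double
chain and on the hypercubic lattices of dimension $D\ge2$. The weight within
$\epsilon$ of the edge is $\exp[-(c+o(1))(t/\epsilon)^{D/2}]$, and we obtain
the coefficient exactly: $c=2\pi\ln2$ for the double chain, $\pi j_0^2\ln2$
for the square lattice and $(4\pi^4/3)\ln2$ for the simple cubic lattice,
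where $j_0$ is the first zero of the Bessel function $J_0$. For any other
periodic background, $\ln2$ is replaced by the mixing entropy per spin. It
follows that the number of background-restoring skeleton-paths grows as
$(Z-1)^l$ times a stretched exponential, whose exponent and coefficient we
also find.
\end{abstract}

\maketitle

\section{INTRODUCTION}

A hole in the infinite-$U$ Hubbard model permutes the spins along its path.
Its propagator therefore counts only those paths which restore the spin
background~\cite{nagaoka}. Brinkman and Rice~\cite{br} summed the
self-retracing paths and obtained a band with edges at $\pm2\sqrt{Z-1}\,t$,
where $Z$ is the coordination number and $t$ the hopping amplitude. On a
N\'eel background this approximation becomes exact in infinite
dimensions~\cite{msv}. Brinkman and Rice also argued that the true band has
tails extending to the Nagaoka energies $\pm Zt$.

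Later work disagreed about these tails. A moment analysis by Yang, Thompson
and Guttmann~\cite{ytg} suggested a singularity inside the ferromagnetic band.
The Lanczos data of Zhong, Sorella and Parola~\cite{zsp} pointed to an edge at
$Zt$, and Zhong and Sorella~\cite{zs} gave an argument that the weight
vanishes there faster than any power. M\"uller-Hartmann and
Ventura~\cite{mhv} expressed the propagator through non-retraceable
skeleton-paths, whose growth rate $\alpha$ fixes the edge. Their fits gave
edges at $2.94t$ for the double chain and $3.61t$ for the square lattice, and
they conjectured that $\alpha<Z-1$ in general, which would exclude tails
reaching $Zt$.

On the rigorous side, the closest work is that of Feldheim and
Sodin~\cite{fs}. They proved Lifshitz tails for the infinite fifteen puzzle,
in which all particles are distinguishable. Restoring a pattern of two spin
values is a much weaker requirement, so their upper bound does not cover our
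case. We know of no earlier determination of the tail coefficient.

Here we obtain the tail, including its coefficient. The lattice is either
$\Z^D$ with $D\ge2$, for which we put $b=1$, or the double chain, with $D=1$
and $b=2$. The background is any periodic arrangement with a fraction
$0<f<1$ of up spins. Let $h=-f\ln f-(1-f)\ln(1-f)$, so that $h=\ln2$ for the
N\'eel state, and let $\Lambda_D$ be the lowest Dirichlet eigenvalue of
$-\nabla^2$ in a $D$-dimensional ball of unit volume. We prove that the weight
$\mathcal N(\epsilon)$ of the local density of states within $\epsilon$ of
either Nagaoka energy obeys
\begin{equation}
\lim_{\epsilon\to0}\,(\epsilon/t)^{D/2}\ln\mathcal N(\epsilon)=-c,
\qquad c=b\,h\,\Lambda_D^{D/2}.
\label{main}
\end{equation}
In particular, the conjecture of Ref.~\cite{mhv} is false.

The balance behind Eq.~(\ref{main}) is familiar. Confinement to a ball costs
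kinetic energy, and every spin in the ball costs the entropy $h$. This is
Lifshitz's argument~\cite{lifshitz}, which Donsker and Varadhan made exact for
the range of a random walk~\cite{dv}. It also underlies the droplet picture of
the thermal spin polaron~\cite{re}, recently re-examined in Ref.~\cite{xw}.
For our problem it readily gives a lower bound on $\mathcal N$. The difficulty
is the upper bound, because the spins are not static impurities. The hole can
sort them into ferromagnetic domains in which it moves freely, and one must
show that this never lowers the cost.

Section~\ref{sec:method} derives matching bounds on the moments of the density
of states. Section~\ref{sec:results} converts them into Eq.~(\ref{main}) and
into the asymptotic number of skeleton-paths, and treats the double chain and
the square lattice. Section~\ref{sec:summary} is a summary.

\section{ANALYTICAL METHOD}
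\label{sec:method}

We set $t=1$. Distances $|x-y|$ are taken in the maximum norm. On the double
chain $\Z\times\Z_2$, distances and test functions depend only on the
coordinate along the chain. We represent an up spin by the number $1-f$ and a
down spin by $-f$, so that the background $s$ has mean zero.

A state $(x,\sigma)$ consists of the position of the hole and a spin
configuration differing from $s$ at finitely many sites. The initial state is
$o=(0,s)$. Hops of the hole turn the set of states into a $Z$-regular graph
with adjacency matrix $A$. By the Nagaoka expansion, the local density of
states $\rho$ of the infinite system is the spectral measure of $A$ in the
state $o$. It is even, since closed paths have even length, and
$\mathcal N(\epsilon)=\rho([Z-\epsilon,Z])$.

The matrix $P=(1+A/Z)/2$ describes a random walk of the hole which pauses with
probability $1/2$. The probability of being back in $o$ after $n$ steps is
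\begin{equation}
p_n=\int\Big(\frac{Z+w}{2Z}\Big)^n\rho(dw),
\label{pn}
\end{equation}
which decreases with $n$. Putting $n=2ZL^{D+2}$, we shall show that
\begin{equation}
\ln p_n=-(\chi+o(1))L^D,\qquad
\chi=\min_{V>0}\big(bhV+\Lambda_DV^{-2/D}\big).
\label{goal}
\end{equation}

We use the following case of Wilson's theorem~\cite{wilson}. On a finite
2-connected bipartite graph other than a cycle, the closed paths of the hole
from a given site produce exactly the even permutations of the other sites.
This applies to boxes of side at least 3, and to pieces of the double chain
with at least three rungs.

\subsection{Lower bound}

Let $V$ be the minimizer in Eq.~(\ref{goal}), and let $\Omega$ be the set of
sites in a ball of volume $VL^D$. Denote by $1-\lambda_\Omega$ the largest
eigenvalue of the walk of the hole restricted to $\Omega$. The continuum
ground state, used as a trial function, gives
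$2ZL^2\lambda_\Omega\le\Lambda_DV^{-2/D}+o(1)$. Translate $\Omega$ so that the
positive eigenvector is largest at the origin. The hole then stays in $\Omega$
for $n/2$ steps with probability at least $(1-\lambda_\Omega)^{n/2}$.

Such paths conserve the number $(f+o(1))|\Omega|$ of up spins in $\Omega$, so
they reach at most $e^{(h+o(1))|\Omega|}$ states. For even $n$ the
Cauchy--Schwarz inequality yields
\begin{equation}
p_n=\sum_\xi\langle\xi|P^{n/2}|o\rangle^2
\ge(1-\lambda_\Omega)^ne^{-(h+o(1))|\Omega|}
\ge e^{-(\chi+o(1))L^D}.
\label{lower}
\end{equation}
Odd $n$ follows by monotonicity. The rest of this section proves the opposite
inequality.

\subsection{Paths that visit many sites}
\label{sec:range}

We first bound the set $R$ of sites visited in $n$ steps, by a Peierls
argument in the spirit of Ref.~\cite{fs}. Tile the lattice with boxes, called
cells, to which Wilson's theorem applies. Each cell is made of whole periods
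of $s$ and contains at least two spins of either kind. For every site of a
cell choose two closed paths from that site, inside the cell and without
pauses, which leave its other spins in different arrangements. All these paths
can be given the same length $n_1$. Call a cell marked if the hole, on first
entering it, immediately follows one of the two paths.

Interchanging the two paths in a marked cell preserves the probability of the
walk, the cells entered and the cells marked. The spins permuted by such a
loop have not been touched before, so the loop may be replaced by the same
permutation of the initial state. With $i$ marked cells, the $2^i$ walks
related by interchanges thus amount to one motion applied to $2^i$ different
states. At most one of them ends in $o$.

Whatever the past, a new cell is marked with probability $2(2Z)^{-n_1}$,
unless it is entered during the last $n_1$ steps. Hence the probability of
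entering at least $k$ cells and ending in $o$ is at most
$[1-(2Z)^{-n_1}]^{k-n_1}$. There is therefore a constant $C_0$, depending only
on the lattice and on $s$, such that for large $L$ the walks outside
\begin{equation}
\mathcal R=\{|R|\le C_0L^D\}
\end{equation}
contribute at most $e^{-\chi L^D}$ to $p_n$.

\subsection{Summation over local shuffles}

Let $B_x$ consist of the $N$ sites $y\ne x$ with $|y-x|\le\ell$. For every
even permutation of $B_x$ choose a closed path in $B_x\cup\{x\}$ which
produces it and visits all these sites. Pad the paths with pauses to a common
length $n_0$. A \emph{shuffle} picks one of them uniformly and follows it
forwards or backwards with equal probability. It leaves the hole in place and
rearranges the spins of $B_x$ uniformly.

Let $\mathsf s$ be the law of the shuffle path and $\mathsf u$ the law of
$n_0$ steps of the walk. With $\delta=\frac12(2Z)^{-n_0}$ we have
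$\mathsf v=\mathsf u-\delta\mathsf s\ge\mathsf u/2$. A \emph{round} of $n_0$
steps is therefore either a shuffle, with probability $\delta$, or a
\emph{move} along a path $\gamma$, with probability $\mathsf v(\gamma)$. This
splitting, of the type used in Ref.~\cite{nummelin}, is exact. Both parts are
invariant under path reversal. Since $p_n$ is monotonic we may take $n=Mn_0$.

The \emph{record} of a walk lists the type of each round and the paths of the
moves, but not the outcomes of the shuffles. It determines $R$ and the
position $X_k$ of the hole after $k$ rounds. Let $m_k(y)$ be the mean spin at
$y\ne X_k$ after $k$ rounds, given the record. A move permutes the values of
$m_k$, and a shuffle replaces those in $B_{X_k}$ by their average $\bar m$.
Put $v_k=\sum_{y\in B_{X_k}}(m_k(y)-\bar m)^2$ for a shuffle and $v_k=0$ for a
move. The sum of $m_k^2$ over $R$ drops by $v_k$ in each round, so that
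\begin{equation}
\sum_kv_k\le|R|.
\label{diss}
\end{equation}

For large $N$ the spins are dominated by independent ones. To be precise, let
$f_y=f$ if $s_y$ is up and $f_y=1-f$ otherwise. For any $0<\zeta<1/2$ we can
choose $\ell$ so that
\begin{equation}
\mathrm{Prob}(\text{return to }o\mid\text{record})
\le e^{3\zeta|R|}\prod_{y\ne X_M}\min\{1,\,f_y+|m_M(y)|\}.
\label{product}
\end{equation}

To prove this, let $\nu_k$ be the product measure on $R\setminus\{X_k\}$ with
up-spin probabilities $f+(1-\zeta)m_k(y)$. These probabilities stay away from
0 and 1. The initial law is at most $(1-\zeta)^{-|R|}\nu_0$, and a move takes
$\nu_k$ to $\nu_{k+1}$. At a shuffle, write the probabilities in $B_{X_k}$ as
$\bar p+d_i$, with $\sum_id_i=0$ and $v=\sum_id_i^2\le v_k$. On a
configuration with $N_\uparrow$ up spins in $B_{X_k}$, the shuffled measure
equals $\nu_{k+1}$ times
\begin{equation}
F=\E\prod_{i=1}^N(1+d_iY_i).
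\end{equation}
Here $Y_i=1/\bar p$ on a uniformly random subset of size $N_\uparrow$, and
$Y_i=-1/(1-\bar p)$ elsewhere. In view of Eq.~(\ref{diss}), it suffices to
show $\ln F\le\zeta v$ for large $N$.

Let $\bar Y=\E Y_i$. The numbers $1+d_i\bar Y$ are bounded below by a positive
constant and average to one, so their product is at most one. This product is
the value $F$ would take if sites were included in the subset independently,
with probability $N_\uparrow/N$. That subset has size $N_\uparrow$ with
probability at least $1/(N+1)$. Thus $F\le N+1$, which settles the case
$v\ge N^{1/3}$.

For $0<v<N^{1/3}$ put $\tilde d_i=d_i/(1+d_i\bar Y)$ and
$\tilde Y_i=Y_i-\bar Y$. In terms of the elementary symmetric polynomials
$e_j$,
\begin{equation}
F\le\E\prod_i(1+\tilde d_i\tilde Y_i)
=\sum_{j=0}^N\binom Nj^{-1}e_j(\tilde d)\,e_j(\tilde Y).
\label{esym}
\end{equation}
For a real vector $a$, Cauchy's estimate on a circle of radius $\varrho$ gives
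\[
|e_j(a)|\le\varrho^{-j}\exp\Big(\varrho\,\Big|\sum_ia_i\Big|
+\frac{\varrho^2}2\sum_ia_i^2\Big),
\]
as in the approximation of permanents~\cite{roos}. The $\tilde Y_i$ are
bounded and sum to zero, while $|\sum\tilde d_i|$ and $\sum\tilde d_i^2$ are
both $O(v)$. Take $\varrho^2=j/N$ for $\tilde Y$ and $\varrho^2=j/[v(1+v)]$
for $\tilde d$, and use $\binom Nj\ge(N/j)^j$. The $j$th term of
Eq.~(\ref{esym}) is then at most $[C'v(1+v)/N]^{j/2}$, where $C'$ depends only
on $\zeta$ and $f$. The term $j=1$ vanishes. Hence
$F\le1+2C'v(1+v)/N\le1+\zeta v$ for large $N$, and Eq.~(\ref{product})
follows.

From now on $\zeta$ and $\ell$ are fixed. Constants $C$ may depend on them, on
the lattice and on $s$, but not on $L$ or on the parameters $r,\eta,J,\vartheta$
introduced below. All statements are for sufficiently large $L$. A set of
records in $\mathcal R$ is called \emph{negligible} if its probability is
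$O(e^{-\chi L^D})$.

\subsection{Time spent in unmixed regions}

To control $m_k$ we use two replicas $\sigma,\sigma'$ of the spins, with the
same record and independent shuffle outcomes. The states
$\Xi=(x,\sigma,\sigma')$ form a Markov chain with a symmetric transition
matrix $Q$. We write $\mathcal E(\psi)=\langle\psi|1-Q|\psi\rangle$.

On $\mathcal R$ the connected set $R$ can be chosen in at most $e^{CL^D}$
ways, and each choice allows at most $|R|4^{|R|}$ states. Consequently, if
trajectories are weighted by a product of matrices with non-negative entries
and norm at most one, their total weight on $\mathcal R$ is at most
$e^{CL^D}$.

In particular, let $U$ be a bounded function with $U\le1-Q$ as operators. Then
$Q\le e^{-U}$. The symmetric matrix $e^{U/2}Qe^{U/2}$ has non-negative
entries, so its norm is at most one, and
\begin{equation}
\E\Big[\exp\sum_{k<M}U(\Xi_k);\,\mathcal R\Big]\le e^{CL^D+\max|U|}.
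\label{fk}
\end{equation}

Take an integer $r$ with $L^{2/3}\le r\le L$. The functions
$\phi_z(y)=\prod_i(1-|y_i-z_i|/r)_+$, with $z\in r\Z^D$, sum to one. Put
$\omega_z=\phi_z/(br^D)$ and
$\langle g\rangle_z=\sum_{y\ne x}\omega_z(y)g(y)$. The covariance of the
replicas in the block $z$ is
\begin{equation}
W_z=\langle1\rangle_z\langle\sigma\sigma'\rangle_z
-\langle\sigma\rangle_z\langle\sigma'\rangle_z
=\sum_{y,y'}\omega_z(y)\omega_z(y')\Delta_{yy'}.
\end{equation}
Here $\Delta_{yy'}=\frac12(\sigma_y-\sigma_{y'})(\sigma'_y-\sigma'_{y'})$,
and $\Delta_{yy'}=0$ if the hole is at $y$ or $y'$. Given the record, the mean
of $W_z$ after $k$ rounds is the spatial variance
\[
\bar W_z(k)=\langle1\rangle_z\langle m_k^2\rangle_z-\langle m_k\rangle_z^2 .
\]

Let $\psi^{yy'}$ denote $\psi$ with the spins at $y$ and $y'$ exchanged in the
first replica only. If the hole is at $y$ or $y'$, nothing is exchanged. Let
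$\|\cdot\|_z$ be the norm restricted to states with $|x-z|\le2r$. The exchange
reverses the sign of $\Delta_{yy'}$ and changes $W_z$ by at most $Cr^{-D}$.
Dropping the indices $yy'$, and marking exchanged quantities by a star, we
have
\[
\psi^2W-\psi_*^2W_*=(\psi-\psi_*)(\psi W+\psi_*W_*)+\psi\psi_*(W-W_*).
\]
Antisymmetrizing the sum over states therefore gives
\[
\sum_{|x-z|\le2r}\psi^2W_z\Delta_{yy'}
\le\|\psi-\psi^{yy'}\|_z\|W_z\psi\|_z+Cr^{-D}\|\psi\|_z^2 .
\]
We average over $y,y'$ with the weights $\omega_z$ and solve for
$\|W_z\psi\|_z$:
\begin{equation}
\|W_z\psi\|_z^2\le\sum_{y,y'}\omega_z(y)\omega_z(y')\|\psi-\psi^{yy'}\|_z^2
+Cr^{-D}\|\psi\|_z^2 .
\label{anti}
\end{equation}

The first term is bounded by a moving-particle argument, as in the theory of
hydrodynamic limits~\cite{kl}. Two spins at given displacements $u,u'$ from
the hole, with $|u|,|u'|\le3r$, can be brought into its neighbourhood $B$ in
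at most $Cr$ hops. The hole walks towards them until one lies in $B$, and then
walks towards the other. Before each of these later hops, a closed path inside
$B$ puts the first spin on the site about to be entered, so that it is carried
along. The second spin is untouched until it enters $B$.

The exchange at $u,u'$ thus consists of these hops, an exchange inside $B$ in
the first replica, and the reversed hops. The sequence depends only on $u,u'$.
Each of its operations is a bijection of the states which $Q$ performs with
probability at least $1/C$. Each therefore changes $\psi$ by at most
$C\mathcal E(\psi)^{1/2}$ in norm, and the whole exchange changes it by at
most $Cr\,\mathcal E(\psi)^{1/2}$.

Now sum Eq.~(\ref{anti}) over $z$. For each position of the hole at most $5^D$
blocks contribute. There are $O(r^{2D})$ pairs $u,u'$, each with weight at
most $r^{-2D}$. We obtain
\begin{equation}
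\sum_z\|W_z\psi\|_z^2\le C_1r^2\mathcal E(\psi)+C_1r^{-D}\|\psi\|^2 ,
\end{equation}
with a constant $C_1$ of the same kind as $C$. Equation~(\ref{fk}) thus
applies to
$U=(C_1r^2)^{-1}\sum_{z:|x-z|\le2r}W_z^2-r^{-D-2}$, and
$Mr^{-D-2}\le CL^D$. By Jensen's inequality, conditionally on the record, we
may replace $W_z^2$ by $\bar W_z^2$ in the exponent. Markov's inequality then
shows that, apart from a negligible set,
\begin{equation}
\sum_{k<M}\ \sum_{z:|X_k-z|\le2r}\bar W_z(k)^2\le Cr^2L^D .
\label{mixing}
\end{equation}

We apply this on many scales at once. Fix $0<\eta<f(1-f)/2$ and
$0<\vartheta<1$, and put
\begin{equation}
J=\lceil\eta^{-4}\rceil,\qquad
r_j=2^j\lfloor2^{-J}\vartheta L\rfloor\quad(j=1,\dots,J).
\end{equation}
For a block $z$ of scale $r_j$, let $\tau_z$ be the first $k\le M$ with
$\bar W_z(k)\le\eta$, and let $\tau_z=\infty$ if there is none. From round
$\tau_z$ on, the block is called \emph{mixed}. Let $\mathcal M_j$ be the set
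of blocks of scale $r_j$ with $\tau_z\le M$, and write
$r_j^D|\mathcal M_j|=V_jL^D$.

Initially $\bar W_z=f(1-f)+O(1/r_j)$, and $m_k=s$ outside $R$. Every
$z\in\mathcal M_j$ must therefore have $\sum_{y\in R}\omega_z(y)\ge1/C$.
Summing over $z$ shows that $V_j\le C$ on $\mathcal R$.

Finally, let $I_{j,k}(x)=1$ if some block of scale $r_j$ with
$|x-z|\le2r_j$ has $\tau_z>k$, and let $I_{j,k}(x)=0$ otherwise. By
Eq.~(\ref{mixing}), apart from a negligible set,
\begin{equation}
\sum_{k<M}I_{j,k}(X_k)\le C\eta^{-2}r_j^2L^D\qquad\text{for all }j.
\label{time}
\end{equation}

\subsection{Exclusion of spin sorting}

A mixed block has a nearly uniform mean spin, but it might have become
ferromagnetic. It might also be refilled later with unmixed spins. Both
require spin transport near unmixed blocks, where by Eq.~(\ref{time}) the hole
spends little time. On a single scale this time is just sufficient. We show
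that it is not sufficient on all $J$ scales together.

With the sums running over blocks of scale $r_j$, define
\begin{equation}
\Phi_{j,k}=\sum_{\tau_z\le k}\phi_z,\qquad
\Psi_{j,k}=\sum_{k<\tau_z\le M}
\mathrm{sgn}\big(\langle m_{\tau_z}\rangle_z\big)\,\phi_z ,
\end{equation}
and
\begin{equation}
S_k(x,\sigma,\sigma')=\sum_{j=1}^J\sum_{y\ne x}
\big[\Psi_{j,k}(y)\,\sigma_y+\Phi_{j,k}(y)\,\sigma_y\sigma'_y\big].
\end{equation}
We estimate from both sides the quantity
\begin{equation}
\Sigma=\sum_{k<M}\big[S_k(X_{k+1},m_{k+1},m_{k+1})-S_k(X_k,m_k,m_k)\big].
\end{equation}

For each $z\in\mathcal M_j$ the sum over $k$ telescopes. The block contributes
$br_j^D$ times
\[
|\langle m_{\tau_z}\rangle_z|\pm\langle m_0\rangle_z
+\langle m_M^2\rangle_z-\langle m_{\tau_z}^2\rangle_z .
\]
Here $\langle m_0\rangle_z=O(1/r_j)$, because $s$ is periodic with mean zero.
The definition of $\tau_z$ gives
$\langle m_{\tau_z}^2\rangle_z\le\eta+|\langle m_{\tau_z}\rangle_z|+r_j^{-D}$.
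Hence
\begin{equation}
\Sigma\ge\sum_j\Big[\sum_{y\ne X_M}\Phi_{j,M}(y)\,m_M(y)^2
-2\eta bV_jL^D\Big].
\label{below}
\end{equation}

For the upper estimate, note that $\Phi_{j,k}$ and $\Psi_{j,k}$ have gradients
at most $C/r_j$. If $I_{j,k}(x)=0$, they are constant within distance $r_j$ of
$x$. A move from $x$ displaces at most $n_0$ spins, each by at most $n_0$
sites. It therefore changes $S_k$ by at most
\[
g_k(x)=C\sum_jI_{j,k}(x)/r_j .
\]
Since $r_{j+1}=2r_j$, this sum is at most twice its largest term. With
Eq.~(\ref{time}) we find
\begin{equation}
\sum_kg_k(X_k)^2\le C\sum_j\sum_k\frac{I_{j,k}(X_k)}{r_j^2}
\le C\eta^{-2}JL^D .
\label{gsum}
\end{equation}
The right-hand side is linear in $J$, not quadratic, and this is what makes
the argument work.

Consider the shuffles first. If $\Psi_{j,k}$ and $\Phi_{j,k}$ are replaced on
$B_{X_k}$ by their values at $X_k$, the shuffle contributes
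$-v_k\sum_j\Phi_{j,k}(X_k)\le0$ to $\Sigma$. The error of this replacement is
at most $Cg_k(X_k)\sqrt{v_k}$. By Eqs.~(\ref{diss}) and (\ref{gsum}) and the
Cauchy--Schwarz inequality, all shuffles together contribute at most
$C\eta^{-1}\sqrt J\,L^D$.

For the moves we use a discrete form of Davies's method~\cite{davies}. The
functions $S_k$ and $g_k$ depend on the record only through the list of mixed
blocks, with their times $\tau_z$ and their signs. On $\mathcal R$ the number
of these blocks stays bounded as $L\to\infty$, and they lie within $CL^D$ of
the origin. There are thus only $e^{O(\ln L)}$ possible lists. Fix one of
them, so that $S_k$ and $g_k$ are not random.

In the replica chain let $a_k=S_k(\Xi_{k+1})-S_k(\Xi_k)$ for a move and
$a_k=0$ for a shuffle. Let $Q_k^\theta$ be $Q$ with each transition weighted
by $e^{\theta a_k}$. By reversal symmetry, its row sums and column sums are
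\[
T_k^\pm(\Xi)=\E\big(e^{\pm\theta a_k}\mid\Xi_k=\Xi\big).
\]
The Cauchy--Schwarz inequality shows that
$(T_k^+)^{-1/2}Q_k^\theta(T_k^-)^{-1/2}$ has norm at most one. Since
$|a_k|\le g_k$, Hoeffding's bound
$\E e^{\theta(a-\E a)}\le e^{\theta^2g^2/2}$ for $|a|\le g$ gives
$T_k^+T_k^-\le e^{\theta^2g_k^2}$.

In the product of these matrices, the state $\Xi_k$ carries the factor
$(T_{k-1}^-T_k^+)^{-1/2}$. We have $T_{k-1}^-=T_k^-$ except at the boundedly
many times $\tau_z$. These exceptions and the two ends of the product cost a
factor $1+o(1)$, because $\max g_k=O(1/L)$. The counting argument preceding
Eq.~(\ref{fk}) now yields
\begin{equation}
\E\Big[\exp\Big(\theta\sum_ka_k-\frac{\theta^2}2\sum_kg_k(X_k)^2\Big);\,
\mathcal R\Big]\le e^{CL^D}.
\end{equation}

Given the record, the mean of $\sum_ka_k$ is the contribution
$\Sigma_{\rm move}$ of the moves to $\Sigma$. We apply Jensen's and Markov's
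inequalities as before, and add the probabilities over all lists. Apart from a
negligible set,
\[
\theta\,\Sigma_{\rm move}\le CL^D+\frac{\theta^2}2\sum_kg_k(X_k)^2
\]
then holds for every list, and in particular for the actual one. The choice
$\theta=\eta/\sqrt J$ and Eq.~(\ref{gsum}) give
$\Sigma_{\rm move}\le C\eta^{-1}\sqrt J\,L^D$.

Altogether $\Sigma\le C\eta^{-1}\sqrt J\,L^D\le C\eta JL^D$. Comparison with
Eq.~(\ref{below}) shows that for at least one $j$
\begin{equation}
\sum_{y\ne X_M}\Phi_{j,M}(y)\,m_M(y)^2\le C\eta L^D .
\label{small}
\end{equation}
On this scale the mixed region ends up with nearly vanishing mean spins.

Since $0\le\Phi_{j,M}\le1$, the logarithm of the factor $y$ in
Eq.~(\ref{product}) is at most $\Phi_{j,M}(y)\,[\ln f_y+C|m_M(y)|]$. The
periodic function $\ln f_y$ has average $-h$. The terms $|m_M|$ sum to at most
$C\sqrt\eta\,L^D$, by Eq.~(\ref{small}) and the Cauchy--Schwarz inequality.
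For this $j$, therefore,
\begin{equation}
\mathrm{Prob}(\text{return to }o\mid\text{record})
\le\exp\big[-(bhV_j-3C_0\zeta-C\sqrt\eta\,)L^D\big].
\label{entropy}
\end{equation}

\subsection{Confinement and the upper bound}

Let $\Omega_j\subset\Z^D$ be the union of the cubes $z+[-r_j/2,r_j/2)^D$ over
$z\in\mathcal M_j$. It has $V_jL^D$ points. If $X_k\notin\Omega_j$ then
$I_{j,k}(X_k)=1$. By Eq.~(\ref{time}), the hole is outside $\Omega_j$ in at
most a fraction $C\eta^{-2}\vartheta^2$ of the rounds. We now bound the
probability of this for a fixed set $\Omega$ of $VL^D$ points, with $V\le C$.

The transition matrix of $X_k$ has Fourier transform
$1-(n_0/2Z)\,\varepsilon(q)$, where
\[
\varepsilon(q)=\frac{2Z}{n_0}
\Big\{1-\Big[1-\frac1Z\sum_{i=1}^D(1-\cos q_i)\Big]^{n_0}\Big\}.
\]
Thus $\varepsilon(q)=q^2+O(q^4)$, and $\varepsilon(q)\ge q^2/C$ throughout the
Brillouin zone. Put $E_V=\min\{\Lambda_DV^{-2/D},\chi\}-\eta$. We claim that
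there is a $\kappa$, independent of $\Omega$ and $\vartheta$, such that every
normalized $\psi$ on $\Z^D$ obeys
\begin{equation}
L^2\langle\psi|\varepsilon|\psi\rangle
+\kappa\sum_{x\notin\Omega}|\psi(x)|^2\ge E_V .
\label{soft}
\end{equation}

We may assume that the left-hand side is at most $\chi$. The norm of $\psi$
outside $\Omega$ is then at most $\beta=\sqrt{\chi/\kappa}$, and its Fourier
weight at $|q|>L^{-1/2}$ is $O(1/L)$. Remove this weight and regard the
remaining Fourier integral as a function $\varphi$ on $\mathbb R^D$. It
satisfies
$\int|\nabla\varphi|^2\le(1+o(1))\langle\psi|\varepsilon|\psi\rangle$. By
Parseval's identity, $\sum_x|\varphi(x+u)-\psi(x)|^2=O(1/L)$ uniformly in
$u\in[0,1)^D$. So $\varphi$ has norm at most $2\beta$ outside
$\Omega+[0,1)^D$, and at least $1-2\beta$ inside.

The function $(|\varphi|-\sqrt{\beta/L^D})_+$ therefore vanishes outside a set
of volume $(V+4\beta)L^D$, and its norm is at least
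$1-2\beta-\sqrt{\beta V}$. The Faber--Krahn inequality states that the ball
minimizes the lowest Dirichlet eigenvalue at given volume. It gives
\[
L^2\int|\nabla\varphi|^2\ge
\Lambda_D(V+4\beta)^{-2/D}\big(1-2\beta-\sqrt{\beta V}\big)^2 .
\]
For small $\beta$ this exceeds $E_V+\eta/2$ uniformly in $V\le C$, which
proves Eq.~(\ref{soft}).

Since $M=2ZL^{D+2}/n_0$, Eq.~(\ref{soft}) allows us to repeat the proof of
Eq.~(\ref{fk}) for the hole alone, with
$U=(L^D/M)(E_V-\kappa1_{x\notin\Omega})$. The number of accessible positions
is now only $e^{O(\ln L)}$. Choose $\vartheta$ so small that the fraction
$C\eta^{-2}\vartheta^2$ is at most $\eta/\kappa$. The probability of spending
at most this fraction of the rounds outside $\Omega$ is then bounded by
\begin{equation}
\exp\big[-(E_V-\eta)L^D+O(\ln L)\big].
\label{confine}
\end{equation}

We multiply Eqs.~(\ref{entropy}) and (\ref{confine}) and sum over the
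$e^{O(\ln L)}$ choices of $j$ and $\mathcal M_j$. Then we add the negligible
records and the walks outside $\mathcal R$. Because $bhV+E_V\ge\chi-\eta$ for
every $V$, the result is
\begin{equation}
\limsup_{L\to\infty}L^{-D}\ln p_n\le-\chi+3C_0\zeta+C\sqrt\eta .
\end{equation}
Let $\eta\to0$ and then $\zeta\to0$, recalling that $C_0$ depends on neither.
Together with Eq.~(\ref{lower}), this proves Eq.~(\ref{goal}).

\section{RESULTS AND DISCUSSION}
\label{sec:results}

The passage from moments to the tail is provided by de Bruijn's Tauberian
theorem~\cite{bgt}. For a finite measure $\mu$ on $[0,\infty)$ and $a,c>0$, it
states that $\ln\mu([0,\epsilon])\sim-c\epsilon^{-a}$ as $\epsilon\to0$ if and
only if
\[
\ln\int e^{-\beta\epsilon}\mu(d\epsilon)\sim
-\min_{\epsilon>0}(\beta\epsilon+c\epsilon^{-a})\qquad(\beta\to\infty).
\]
Equation~(\ref{pn}) is such a transform, at $\beta=n/2Z$, in the variable
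$-2Z\ln[(Z+w)/2Z]\sim Z-w$. Monotonicity extends Eq.~(\ref{goal}) to all
$\beta$. The substitution $\epsilon=\Lambda_DV^{-2/D}$ shows that
\begin{equation}
\chi=\min_{\epsilon>0}\big(\epsilon+c\epsilon^{-D/2}\big)
=\Big(1+\frac2D\Big)\Big(\frac{cD}2\Big)^{2/(D+2)},
\end{equation}
with $c=bh\Lambda_D^{D/2}$. This establishes Eq.~(\ref{main}). The tail
depends on the periodic background only through its magnetization. For
example, N\'eel and stripe order have the same coefficient.

We turn to the number $K^l$ of closed, background-restoring skeleton-paths of
length $l$, denoted $K^l_{i,i}$ in Ref.~\cite{mhv}. The matrices $A_l$ which
count paths without immediate reversals obey $A_1=A$, $A_2=A^2-Z$ and
$A_{l+1}=AA_l-(Z-1)A_{l-1}$ for $l\ge2$. Hence
\begin{equation}
\sum_lK^lu^l=\int\frac{1-u^2}{1-uw+(Z-1)u^2}\,\rho(dw),
\end{equation}
which is equivalent to the resummation of Ref.~\cite{mhv}.

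Factor the denominator as $(1-\alpha_+u)(1-\alpha_-u)$, with
$|\alpha_+|\ge|\alpha_-|$. If $|w|$ stays away from $Z$, the coefficient of
$u^l$ in the integrand is exponentially smaller than $(Z-1)^l$. Near $w=Z$,
and for large $l$, it lies between two positive multiples of $\alpha_+^l$,
where
\[
\ln\alpha_+=\ln(Z-1)-\frac{Z-w}{Z-2}+O\big((Z-w)^2\big).
\]
For even $l$ the edge $w=-Z$ contributes equally. Using the Tauberian theorem
in the other direction, we obtain for even $l\to\infty$
\begin{equation}
\ln K^l=l\ln(Z-1)-(\chi+o(1))\Big(\frac l{Z-2}\Big)^{D/(D+2)} .
\label{skeleton}
\end{equation}

The growth parameter is thus exactly $\alpha=Z-1$, and the fitted form
$K^l\propto\alpha^l/l^\beta$ of Ref.~\cite{mhv} cannot hold asymptotically.
The argument given there for $\alpha<Z-1$ concerns typical paths, which in
high dimension rarely revisit a site. The paths counted in Eq.~(\ref{lower})
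instead stay in a ball and visit its sites about $L^2$ times each. They are
rare, but not exponentially rare in the length.

\subsection{Double Chain}

Here $Z=3$, $b=2$ and $\Lambda_1=\pi^2$. On the N\'eel background,
\begin{equation}
\ln\mathcal N(\epsilon)\sim-2\pi\ln2\,\sqrt{t/\epsilon},\qquad
\ln\frac{K^l}{2^l}\sim-3(\pi\ln2)^{2/3}\,l^{1/3}\approx-5.04\,l^{1/3}.
\end{equation}
The band edge is at $3t$, rather than at the extrapolated value $2.94t$.

The stretched exponential suggests why short series give too small an edge.
Its leading term alone corresponds to an apparent growth rate
$2\exp(-1.68\,l^{-2/3})$, which is $1.71$ at $l=36$. The last two numbers
tabulated in Ref.~\cite{mhv} give $(K^{36}/K^{34})^{1/2}=1.76$. This
comparison is only indicative, since we do not control the subleading terms.

\subsection{Square Lattice}

Here $Z=4$ and $\Lambda_2=\pi j_0^2$, with $j_0=2.4048\ldots$. On the N\'eel
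background,
\begin{equation}
\ln\mathcal N(\epsilon)\sim-\pi j_0^2\ln2\,\frac t\epsilon
\approx-12.59\,\frac t\epsilon,\qquad
\ln\frac{K^l}{3^l}\sim-j_0\sqrt{2\pi\ln2}\;\sqrt l\approx-5.02\,\sqrt l .
\end{equation}
The band edge is at $4t$, rather than at $3.61t$. The apparent growth rate
given by the leading term, $3\exp(-2.51/\sqrt l)$, comes within one percent of
3 only for $l\approx6\times10^4$, whereas the enumeration of Ref.~\cite{mhv}
reaches $l=24$. The large coefficient of the tail is also consistent with the
good description of the body of the band by the retraceable-path
approximation.

For the simple cubic lattice the suppression is stronger still, with
$\ln\mathcal N(\epsilon)\sim-(4\pi^4/3)\ln2\,(t/\epsilon)^{3/2}$.

\section{SUMMARY}
\label{sec:summary}

We have shown that the spectrum of a hole on a N\'eel background, without spin
fluctuations, extends to the Nagaoka energy in the thermodynamic limit. The
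tail is of Lifshitz form, and Eq.~(\ref{main}) gives its exact coefficient for
the double chain, for the hypercubic lattices, and for every periodic
background containing both spin directions. The lower bound comes from paths
confined to a ball. The upper bound shows that the hole mixes the region in
which it spends its time, and that it cannot avoid the entropy of this region
by sorting the spins. Equation~(\ref{skeleton}) gives the corresponding
asymptotic number of skeleton-paths. Our results concern the leading term of
the logarithm of the integrated weight. The subleading terms and the pointwise
behaviour of the density of states remain open.

\end{document}
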